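\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\kl}{\varkappa_{\ell}}
\newcommand{\kn}{\varkappa_{n\ell}}
\newcommand{\kam}{\varkappa^-}
\newcommand{\kap}{\varkappa^+}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wh}{\widehat}

\title{Doubly nonlocal Fisher--KPP equation:\\ Traveling waves beyond the comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Fisher--KPP equation with nonlocal dispersal and nonlocal competition, without the relation between the kernels that yields the comparison principle. We find the speeds of traveling waves and the exact asymptotics of their profiles, the latter under a necessary and sufficient condition on the competition kernel. A relative entropy gives uniqueness of the profiles up to shifts, for all speeds, in a class of equations which contains the order-preserving ones. For general kernels uniqueness is false: monotone waves of the minimal speed may form families with arbitrarily many parameters.
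\end{abstract}

\section{Introduction}

This paper concerns traveling waves of the equation
\begin{equation}\label{basic}
\frac{\partial u}{\partial t}=\kap\boldsymbol a^+*u-mu-u\bigl(\kl u+\kn\boldsymbol a^-*u\bigr),\qquad x\in\R^d,
\end{equation}
where $\boldsymbol a^\pm$ are probability densities, $\kap,m>0$, $\kl,\kn\ge0$ and $\kam:=\kl+\kn>0$. Our only standing assumption is
\begin{equation}\tag{A1}\label{A1}
\beta:=\kap-m>0.
\end{equation}
The constant stationary solutions are then $0$ and $\theta:=\beta/\kam$.

Fix a unit vector $\xi\in\R^d$, and let $a^\pm\in L^1(\R)$ be the marginals of $\boldsymbol a^\pm$ in this direction. We write
\[
A:=\kap a^+,\qquad b:=\kl\delta_0+\kn a^-,
\]
where $\delta_0$ is the Dirac measure. The function $u=\psi(x\cdot\xi-ct)$ solves \eqref{basic} iff
\begin{equation}\label{tw}
L_c\psi:=c\psi'+A*\psi-m\psi=\psi\,(b*\psi).
\end{equation}
Bounded nonnegative solutions of \eqref{tw} are uniformly continuous (Lemma~\ref{lem:equi}), and belong to $C^1$ if $c\neq0$. Such a solution will be called a \emph{profile} with the speed $c$ if $\psi\not\equiv0$ and $\psi(+\infty)=0$. A profile is \emph{monotone} if it is non-increasing and $\psi(-\infty)=\theta$.

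For a function or a measure $f$ on $\R$, let $\wh f(z):=\int_\R e^{zs}f(ds)$. We set
\begin{equation}\label{cstar}
h_c(z):=\wh A(z)-m-cz,\qquad c_*:=\inf_{z>0}\frac{\wh A(z)-m}{z}\in(-\infty,\infty].
\end{equation}
For a real $c\ge c_*$, the function $h_c$ has a smallest positive zero $\la_c$, see Lemma~\ref{lem:h}.

Finkelshtein, Kondratiev and Tkachov \cite{FKT1,FKT2} studied monotone profiles under the assumption
\begin{equation}\tag{A2}\label{A2}
J_\theta:=\kap a^+-\theta\kn a^-\ge0\quad\text{a.e.},
\end{equation}
which provides the comparison principle. Assuming also that $c_*<\infty$, and that $a^+$ is bounded, non-degenerate and has a first moment, they showed in \cite[Theorems 1.2, 1.3]{FKT2} that $c_*$ is the minimal speed and that, for $c\neq0$,
\begin{equation}\label{old}
\psi(s)\sim \mathrm{const}\cdot s^{j-1}e^{-\la_cs},\qquad s\to\infty,\quad j\in\{1,2\}.
\end{equation}
In a borderline case this required $\int s^2a^+(s)e^{\la_cs}ds<\infty$. From \eqref{old} they derived the uniqueness of the monotone profile, provided that $J_\theta$ is separated from zero near the origin.

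Our aim is to decide what remains true without these hypotheses, and above all without \eqref{A2}. For the existence of waves, \eqref{A2} may be replaced by the presence of some competition at short distances:
\begin{equation}\tag{A3}\label{A3}
\kl>0,\quad\text{or}\quad a^-\ge\rho\ \text{ a.e. on }[-\delta,\delta]\ \text{ for some }\rho,\delta>0.
\end{equation}
The first result describes the speeds.

\begin{theorem}\label{thm:speed}
Let \eqref{A1} hold.
\begin{enumerate}[label=\textnormal{\arabic*)}]
\item If $\psi$ is a profile with the speed $c$, then $c\ge c_*$. Moreover, $\psi>0$,
\[
\liminf_{s\to-\infty}\psi(s)>0,\qquad \wh\psi(z)<\infty\ \text{ for }0<z<\la_c,\qquad\wh\psi(\la_c)=\infty.
\]
\item If \eqref{A2} or \eqref{A3} holds, then a profile exists for each real $c\ge c_*$. Under \eqref{A3}, all profiles are bounded by a constant independent of $c$.
\end{enumerate}
\end{theorem}

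The second result covers all kernels and all speeds, including $c=0$.

\begin{theorem}\label{thm:asymp}
Let \eqref{A1} hold, $c\ge c_*$ and $\la=\la_c$. There exists a positive non-decreasing function $U_c$ on $[0,\infty)$, depending on $A,m,c$ only, such that
\begin{equation}\label{Uorder}
U_c(s)\asymp\frac1{s\,h_c(\la-1/s)},\qquad s\to\infty,
\end{equation}
and the following holds for each profile $\psi$ with the speed $c$.
\begin{enumerate}[label=\textnormal{\arabic*)}]
\item If
\begin{equation}\label{test}
\kn\int_{1/\la}^\infty\frac{a^-(y)}{h_c(\la-1/y)}\,dy<\infty,
\end{equation}
then $D:=\int_\R\psi(s)(b*\psi)(s)e^{\la s}ds\in(0,\infty)$ and
\begin{equation}\label{asymp}
\psi(s)\sim D\,U_c(s)\,e^{-\la s},\qquad s\to\infty.
\end{equation}
\item If \eqref{test} fails, then $\psi(s)e^{\la s}/U_c(s)$ is unbounded on $[0,\infty)$.
\end{enumerate}
If $\eps\mapsto h_c(\la-\eps)$ varies regularly at $0+$ with an index $j$, then the ratio of the two sides of \eqref{Uorder} tends to $1/\Gamma(j)$.
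\end{theorem}

When $h_c(\la-\eps)\sim\mathrm{const}\cdot\eps^j$ with $j\in\{1,2\}$, we see that \eqref{old} holds if and only if $\kn\int_0^\infty y^ja^-(y)\,dy<\infty$. Other prefactors occur as well. For the kernel $a^+(s)=\mathrm{const}\cdot e^{-\mu|s|}/(1+|s|^q)$, the case left open in \cite{FKT2} is $2<q\le3$, $c=c_*$, $\la=\mu$, $h_c'(\mu-)=0$. Then
\[
h_c(\mu-\eps)=\int_\R A(y)e^{\mu y}(e^{-\eps y}-1+\eps y)\,dy
\]
is equivalent to a multiple of $\eps^{q-1}$ for $q<3$, and of $\eps^2\log(1/\eps)$ for $q=3$. Under \eqref{test}, which follows from \eqref{A2}, the profile is thus equivalent to a multiple of $s^{q-2}e^{-\mu s}$ or of $se^{-\mu s}/\log s$, respectively.

We turn to the main question, that of uniqueness. Profiles are always counted up to shifts.

\begin{theorem}\label{thm:uniq}
Let \eqref{A1} hold, $c\ge c_*$ and $\la=\la_c$.
\begin{enumerate}[label=\textnormal{\arabic*)}]
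\item Let $M\in(0,\infty]$. Suppose that $b=b_0+b_1$, where $b_1$ is a function, $b_0$ is a nonnegative measure with $\wh b_0(\la/2)<\infty$, and
\begin{equation}\label{crit}
0\le b_1\le\frac3M\,A,\qquad \Re\wh b_0\Bigl(\frac\la2+i\omega\Bigr)\ge0\quad\text{for all }\omega\in\R.
\end{equation}
Then there is at most one profile $\psi\le M$ with the speed $c$. In particular, there is at most one monotone profile if
\begin{equation}\label{three}
\theta\kn a^-\le3\kap a^+.
\end{equation}
\item Under \eqref{A2}, there is exactly one profile with the speed $c$, and it is monotone.
\item Let $\wh b(\mu)<\infty$ for some $\mu>0$, and let $M<\infty$. Then, for each sufficiently large $c$, there is at most one profile $\psi\le M$. If \eqref{A3} holds as well, then there is exactly one profile for each sufficiently large $c$.
\end{enumerate}
\end{theorem}

The choice $M=\infty$, $b_1=0$ gives uniqueness among all profiles, with no pointwise relation between the kernels. It is admissible if $\kn\wh{a^-}(\la/2)\le\kl$. It is also admissible for $a^-(s)=\frac\gamma2e^{-\gamma|s|}$ with $2\gamma>\la_{c_*}$, since then $\wh{a^-}(z)=\gamma^2/(\gamma^2-z^2)$. In the latter case each $c\ge c_*$ has exactly one profile, even if $a^+$ has compact support.

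It is natural to expect that monotone profiles are unique for all kernels. Indeed, for the equation $u_t=u_{xx}+u(1-a^-*u)$ with local diffusion, Fang and Zhao \cite{FZ} proved uniqueness of monotone waves without any comparison principle. The last theorem disproves this for \eqref{basic}.

\begin{theorem}\label{thm:non}
For each $n\in\N$, there exist coefficients satisfying \eqref{A1} and bounded compactly supported kernels $a^\pm$ with the following properties.
\begin{enumerate}[label=\textnormal{\arabic*)}]
\item $c_*=1$, the function $J_\theta$ is separated from zero on $[-1,1]$, and $a^-\le Ka^+$ for some $K<\infty$.
\item There is a family of strictly decreasing monotone profiles with the speed $c_*$, indexed by a ball in $\mathbb C^n$, no two of which are shifts of each other.
\end{enumerate}
Both $\kl=0$ and $\kl>0$ can be achieved.
\end{theorem}

These equations satisfy all hypotheses of \cite[Theorem 1.3]{FKT2} except \eqref{A2}. Thus the constant $1$ in \eqref{A2} can be raised to $3$, but not arbitrarily far. We do not claim that $3$ is optimal. We also do not know whether monotone profiles are unique for all even kernels, or whether profiles always exist when both \eqref{A2} and \eqref{A3} fail.

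We now comment on earlier work and on the origin of the methods. For $\kn=0$, uniqueness was studied in \cite{CC,CDM,AGT}; the speed $c=0$ is discussed in \cite{CDM}. For nonlocal reactions, see \cite{YY} besides \cite{FKT1,FKT2}. Under \eqref{A2}, the equation is related to a branching process, cf.~\cite{Tka}. Uniqueness among monotone profiles then corresponds to the uniqueness of fixed points of the smoothing transform, which is known without second moments \cite{BK,ABM}. Our main contribution therefore lies outside \eqref{A2}. The use of an associated random walk in Section~\ref{sec:3} is borrowed from that theory and goes back to Durrett and Liggett \cite{DL}.

For local diffusion, the analogue of Theorem~\ref{thm:speed} is due to \cite{BNPR,HKNT}. In that setting, positivity of a Fourier transform \cite{BNPR} and largeness of the speed \cite{AC} were used to identify the state behind the front, and the tail $|y|^{-3}$ of $a^-$ is known to be critical for the front position \cite{BHR}, which agrees with \eqref{test} for $j=2$. Hasik et al.\ \cite{HKNT} showed that one-sided competition can produce oscillating waves next to the unique monotone one. The proof of Theorem~\ref{thm:non} also uses one-sided competition; it is the nonlocal dispersal that makes the additional waves monotone.

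Diekmann and Kaper \cite{DK} obtained uniqueness for convolution equations by treating $|\psi_1-\psi_2|$ as a subsolution of the linearized equation. We replace this modulus by a relative entropy in the spirit of \cite{MMP}; for the use of such functionals with positive definite competition, cf.~\cite{JR}.

Section~\ref{sec:2} contains the proof of Theorem~\ref{thm:speed}. Theorems~\ref{thm:asymp} and~\ref{thm:uniq} are proved in Section~\ref{sec:3}, and Theorem~\ref{thm:non} in Section~\ref{sec:4}.

\section{Speeds and existence of traveling waves}\label{sec:2}

\subsection{Properties of bounded solutions}

Below, $\|\cdot\|$ is the supremum norm, $x_\pm:=\max\{\pm x,0\}$, and $V:=b*\psi$. The function $h_c:\R\to(-\infty,\infty]$ is convex and, by Fatou's lemma, lower semicontinuous; also $h_c(0)=\beta$.

\begin{lemma}\label{lem:h}
If $c<c_*$, then $\inf_{z\ge0}h_c(z)>0$. If $c\ge c_*$, then $h_c$ has a smallest positive zero $\la_c$, is continuous on $[0,\la_c]$ and is positive on $[0,\la_c)$. Moreover, $\la_c$ decreases to $0$ as $c\to\infty$.
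\end{lemma}
\begin{proof}
We have $h_c\ge\beta/2$ near $0$, and $h_c(z)\ge(c'-c)z$ for $z>0$ if $c<c'<c_*$. This gives the first claim.

Let $c_*<\infty$. The lower semicontinuous function $G(z)=(\wh A(z)-m)/z$ tends to $\infty$ as $z\to0+$. If $A$ charges $(0,\infty)$, it tends to $\infty$ as $z\to\infty$ as well. Otherwise $\wh A(\infty)=0$, so $G$ is eventually negative and tends to $0$. In both cases the infimum in \eqref{cstar} is attained, at $z_*$ say. For $c\ge c_*$, we have $h_c(z_*)\le0$; so $h_c$ is finite, and hence continuous, on $[0,z_*]$. Finally, $h_c(z)$ decreases to $-\infty$ as $c\to\infty$ for each $z\in(0,z_*]$.
\end{proof}

Together with \eqref{tw}, we consider the perturbed equation
\begin{equation}\label{pert}
L_cu=u\,(b*u)+\eps u^2-g,\qquad 0\le g\le\eps\le1,
\end{equation}
where $g$ is a Lipschitz function. For $c\ne0$, its bounded solutions are in $C^1$. We will repeatedly use that, for a bounded $f\in C^1(\R)$, there is a sequence along which $f\to\sup f$ and $f'\to0$.

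\begin{lemma}\label{lem:equi}
Solutions $0\le u\le M$ of \eqref{pert} with $\|g'\|\le M$ have a common modulus of continuity, independent of $c$, $\eps$ and $g$.
\end{lemma}
\begin{proof}
Let $u^t:=u(\cdot+t)$ and $w:=u^t-u$. Then
\[
cw'-\bigl(m+(\kl+\eps)(u+u^t)+\kn a^-*u^t\bigr)w=-A*w+\kn u\,(a^-*w)-(g^t-g).
\]
The coefficient in brackets is at least $m$, so $m\|w\|$ does not exceed the norm of the right-hand side. It remains to note that $\|a^\pm*w\|\le M\|a^\pm(\cdot+t)-a^\pm\|_{L^1}$. (For $c=0$, this gives a continuous version of $u$, which we always choose.)
\end{proof}

\begin{lemma}\label{lem:pos}
A bounded solution $0\le\psi\not\equiv0$ of \eqref{tw} is positive.
\end{lemma}
\begin{proof}
Suppose that $Z:=\{\psi=0\}$ is not empty. On $Z$ we have $c\psi'=0$, hence $A*\psi=0$. Thus $Z-\operatorname{supp}A\subset Z$. After a reflection, we may assume that $A$ charges $(-\infty,0)$. By the Steinhaus theorem, the sums of two negative points of $\operatorname{supp}A$ cover an interval, so $Z$ contains a half-line $[s_1,\infty)$. Take the smallest such $s_1$. Its minimality implies $\operatorname{supp}A\subset(-\infty,0]$.

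Let $M_\delta>0$ be the maximum of $\psi$ on $[s_1-\delta,s_1]$. On this interval, $A*\psi\le M_\delta\int_{-\delta}^0A$. For $c=0$ this yields $mM_\delta\le M_\delta\int_{-\delta}^0A$. For $c\ne0$ it yields $|\psi'|\le CM_\delta$, so $M_\delta\le C\delta M_\delta$. Both are impossible for small $\delta$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $\psi>0$ be a bounded solution of \eqref{tw}, and let $z>0$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $\wh\psi(z)<\infty$, then $h_c(z)\wh\psi(z)=\wh{V\psi}(z)<\infty$.
\item If $\limsup_{s\to\infty}V(s)<\inf_{[0,z]}h_c$, then $\wh\psi(z)<\infty$.
\item If $\limsup_{s\to\infty}\psi(s)<\theta$, then $\psi$ is a profile.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $0<v\in C^1$, $|v'|\le Cv$ and $\psi v\in L^1$. Multiply \eqref{tw} by $v$ and integrate over growing intervals, at whose endpoints $\psi v\to0$. We get
\begin{equation}\label{dual}
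\int_\R\psi(s)\Bigl(-cv'(s)+\int_\R A(y)v(s+y)\,dy-mv(s)\Bigr)ds=\int_\R V\psi v\,ds.
\end{equation}
The choice $v(s)=e^{zs}$ proves (a).

For (b), take $\eta<\inf_{[0,z]}h_c$ and $s_0$ such that $V\le\eta$ on $[s_0,\infty)$. The continuous functions
\[
h^\delta(\zeta):=\int_{|y|\le1/\delta}A(y)e^{\zeta y-\delta|y|}dy-m-c\zeta-|c|\delta
\]
increase to $h_c$ as $\delta\downarrow0$. By compactness, $h^\delta>\eta$ on $[0,z]$ for some $\delta>0$. Let $\zeta\in(0,z]$ satisfy $\int_0^\infty\psi e^{(\zeta-\delta)s}ds<\infty$; this is so if $\zeta<\delta$. For $v(s)=e^{\zeta s}/(1+e^{\delta(s-N)})$, we have $v(s+y)\ge e^{\zeta y-\delta|y|}v(s)$ and $|v'/v-\zeta|\le\delta$. Hence \eqref{dual} gives
\[
\bigl(h^\delta(\zeta)-\eta\bigr)\int_\R\psi v\,ds\le\|V\psi\|\,e^{\zeta s_0}/\zeta.
\]
Letting $N\to\infty$, we get $\wh\psi(\zeta)<\infty$. In finitely many such steps we reach $z$.

In (c) we have $\limsup_{s\to\infty}V<\beta$. So (b) applies with a small $z$, and $\psi$ is integrable at $+\infty$. Being uniformly continuous, it tends to $0$ there.
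\end{proof}

\begin{lemma}\label{lem:bound}
Suppose that \eqref{A3} holds, or that \eqref{A2} holds and $\eps>0$. Then all bounded solutions $u\ge0$ of \eqref{pert} are bounded by a constant independent of $c$, $\eps$ and $g$.
\end{lemma}
\begin{proof}
Let $M=\|u\|$. We evaluate \eqref{pert} along a sequence where $u\to M$ and $cu'\to0$. If $\kl>0$, we get the bound from $\kl M^2\le\beta M+1$.

Let \eqref{A2} hold and $M>\theta$. Then, eventually along the sequence,
\[
A*u-\kn u\,(a^-*u)\le J_\theta*u\le(m+\kl\theta)M.
\]
Therefore $\eps M^2\le\eps$, that is, $M\le1$.

Finally, let $\kn>0$ and $a^-\ge\rho$ on $[-\delta,\delta]$. The function $I:=\1_{[0,\delta]}*u$ satisfies $L_cI\ge\kn\rho I^2-\delta$, so $\kn\rho\|I\|^2\le\beta\|I\|+\delta$. Split $A$ into a bounded compactly supported function and a function of $L^1$-norm at most $m/2$. Then
\[
mM\le\|A*u\|+1\le C\|I\|+mM/2+1,
\]
where $C$ depends on $A$, $m$ and $\delta$ only.
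\end{proof}

\subsection{Proof of Theorem~\ref{thm:speed}}

\textit{Step 1.} Let $\psi$ be a profile with the speed $c$. Then $\psi>0$ and $V(+\infty)=0$. Suppose that $c<c_*$, and put $2\eta:=\inf_{z\ge0}h_c(z)>0$. Take $s_0$ such that $V\le\eta$ on $[s_0,\infty)$. By Lemma~\ref{lem:weight}(a),(b),
\[
\eta\,\wh\psi(z)\le\|V\psi\|\,e^{zs_0}/z,\qquad z>0.
\]
As $z\to\infty$, this forces $\psi=0$ on $(s_0,\infty)$, a contradiction. So $c\ge c_*$. The same lemma gives $\wh\psi(z)<\infty$ for $0<z<\la_c$, while $\wh\psi(\la_c)<\infty$ would imply $\wh{V\psi}(\la_c)=0$.

\textit{Step 2.} Suppose that $\psi(s_n)\to0$ for some $s_n\to-\infty$. Let $\eta:=\min\{\theta/2,\psi(0)\}$, and, for large $n$, let $t_n$ be the first point to the right of $s_n$ where $\psi=\eta$. By Lemma~\ref{lem:equi}, a subsequence of $\psi(\cdot+t_n)$ converges locally uniformly to a solution $\psi_\infty$ with $\psi_\infty(0)=\eta$. This solution is positive, so $t_n-s_n\to\infty$ and $\psi_\infty\le\eta$ on $(-\infty,0]$.

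By Lemma~\ref{lem:weight}(c), $\psi_\infty(-s)$ is a profile with the speed $-c$ for the reflected kernels. Its characteristic function is $h_c(-z)$. By Step~1 and Lemma~\ref{lem:h}, $h_c$ has a negative zero as well as a positive one. This contradicts the convexity of $h_c$ and $h_c(0)>0$. Statement 1) is proved.

\textit{Step 3.} Let $c\ge c_*$ and $\la=\la_c$. Take $c_n\to c$ with $c_n>c$, $c_n\ne0$. Then $\eta_n:=-h_{c_n}(\la)>0$. We solve \eqref{pert} with the speed $c_n$, $\eps=1/n$ and
\[
g(s)=\min\{\eta_n,1/n\}\min\{1,e^{-\la s}\}.
\]
Choose $M_n$ with $\beta M_n+1\le M_n^2/n$, and then $\alpha\ge m+(\kam+2/n)M_n$ with $\alpha+c_n\la>0$. On the convex set of continuous functions $0\le u(s)\le\min\{M_n,e^{-\la s}\}$, define
\[
Tu:=\Bigl(\alpha-c_n\frac d{ds}\Bigr)^{-1}\bigl[A*u+(\alpha-m)u-u^2/n-u\,(b*u)+g\bigr].
\]
The inverse is the convolution with a nonnegative exponential kernel. The bracket is positive, and it does not exceed
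\[
\bigl(\wh A(\la)+\alpha-m+\eta_n\bigr)e^{-\la s}=(\alpha+c_n\la)e^{-\la s}.
\]
It is also at most $\alpha M_n$, because $(\alpha-m)x-x^2/n$ increases on $[0,M_n]$. So $T$ preserves the set. It is continuous for locally uniform convergence, and its image is uniformly Lipschitz. The Schauder--Tychonoff theorem gives a fixed point $u_n>0$, which solves \eqref{pert}.

Testing \eqref{pert} with $e^{zs}$, $0<z<\la$, we get $h_{c_n}(z)\le(\kam+1/n)\|u_n\|$. Letting $z\to0$ shows that $\|u_n\|>\theta/2$ for large $n$. Shift $u_n$ so that $u_n(0)=\theta/2$ and $u_n\le\theta/2$ on $[0,\infty)$. By Lemmas~\ref{lem:bound} and~\ref{lem:equi}, a subsequence converges locally uniformly to a bounded solution of \eqref{tw} with the same two properties. It is a profile by Lemma~\ref{lem:weight}(c). The last claim of the theorem is Lemma~\ref{lem:bound} with $\eps=0$.\qed

\section{Asymptotic behavior and uniqueness}\label{sec:3}

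In this section $c\ge c_*$ and $\la=\la_c$.

\subsection{Inversion of the linearized equation}

Let $R\ge0$ be the convolution kernel of $(m-c\frac d{ds})^{-1}$ on bounded functions. Thus $R=\delta_0/m$ for $c=0$, and $R(y)=|c|^{-1}e^{my/c}\1_{\{cy<0\}}$ otherwise. Since $m+c\la=\wh A(\la)>0$, we have $\wh R(z)=1/(m+cz)$ on $[0,\la]$. The function $p(y):=e^{\la y}(R*A)(y)$ satisfies
\begin{equation}\label{phat}
\wh p(-\eps)-1=\frac{h_c(\la-\eps)}{m+c(\la-\eps)}\ge0,\qquad 0\le\eps\le\la.
\end{equation}
Hence $p$ is a probability density. Its mean is finite and nonpositive, because $(1-e^{-\eps y})/\eps\uparrow y$ as $\eps\downarrow0$.

Consider the random walk with the step density $p$. Let $p_\downarrow$ and $p_\uparrow$ be the laws of its first negative value and of its first positive value; they have densities. By \cite[Sections XII.2--3]{Fel}, $p_\downarrow$ has mass $1$ when the mean is nonpositive, $p_\uparrow$ has mass at most $1$, and the Wiener--Hopf factorization holds:
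\[
\delta_0-p=(\delta_0-p_\downarrow)*(\delta_0-p_\uparrow).
\]
Put
\[
\nu:=\sum_{n\ge0}p_\uparrow^{*n},\qquad U(s):=\nu\bigl((-\infty,s]\bigr),\qquad U_1(s):=U(s_+)\ge1.
\]
The renewal function $U$ is finite, non-decreasing and subadditive on $[0,\infty)$. It either converges or tends to infinity with bounded increments. Therefore
\begin{equation}\label{slow}
\frac{U_1(s-y)}{U_1(s)}\le C(1+y_-)\quad(s,y\in\R),\qquad\lim_{s\to\infty}\frac{U_1(s-y)}{U_1(s)}=1.
\end{equation}
The factorization can be rewritten as
\begin{equation}\label{WH}
(p-\delta_0)*\nu=p_\downarrow-\delta_0.
\end{equation}
In particular, $p_\downarrow\le p*\nu$. Since $\wh p(-\la)$ and $\wh\nu(-\la)$ are finite, so is $\wh p_\downarrow(-\la)$. Finally, set
\[
Q(y):=p_\downarrow\bigl((-\infty,y]\bigr)\1_{\{y<0\}}.
\]
Then $Q(0-)=1$, $Q'=p_\downarrow-\delta_0$, and $\wh Q(z)=(1-\wh p_\downarrow(z))/z$. In particular, $\wh Q(-\la)<\infty$, and $\wh Q$ has no zeros on the imaginary axis.

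\begin{proposition}\label{prop:inv}
Let $w$ be bounded and continuous, and let $f:=L_cw\in L^\infty(\R)$. Set $\varphi(s):=e^{\la s}w(s)$ and $F(s):=e^{\la s}(R*f)(s)$. Then
\begin{equation}\label{inv}
\varphi=p*\varphi-F,\qquad Q*\varphi=U*F.
\end{equation}
If $f\ge0$, then $Q*\varphi$ is non-decreasing. If $\wh{f_-}(\la)<\infty$, then
\begin{equation}\label{flux}
\lim_{s\to\infty}\frac{(Q*\varphi)(s)}{U(s)}=\frac{\wh f(\la)}{m+c\la}\in(-\infty,\infty].
\end{equation}
\end{proposition}
\begin{proof}
The first identity is $w=R*(A*w-f)$. The functions $\varphi$ and $F$ are bounded by $Ce^{\la s}$, and the transforms of $p,p_\downarrow,\nu,Q$ are finite at $-\la$. So all convolutions below converge absolutely. By \eqref{WH},
\[
(Q*\varphi)'=(p_\downarrow-\delta_0)*\varphi=\nu*F.
\]
Integration from $-\infty$ gives the second identity. The monotonicity follows from that of $U$. To get \eqref{flux}, treat $f_+$ and $f_-$ separately and apply \eqref{slow}. One uses dominated convergence when the integral is finite, and Fatou's lemma when it is not.
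\end{proof}

\subsection{Proof of Theorem~\ref{thm:asymp}}

\textit{Step 1.} Define $U_c:=U/\bigl(\wh Q(0)(m+c\la)\bigr)$. By \eqref{phat} and \eqref{WH},
\[
\int_0^\infty e^{-x}U(x/\eps)\,dx=\wh\nu(-\eps)\sim\wh Q(0)(m+c\la)\frac{\eps}{h_c(\la-\eps)},\qquad\eps\to0+.
\]
By monotonicity and subadditivity, the integral lies between $e^{-1}U(1/\eps)$ and $2U(1/\eps)$. This proves \eqref{Uorder}. If $\wh\nu(-\eps)$ varies regularly with the index $1-j$, then Karamata's theorem \cite[Section XIII.5]{Fel} gives $\Gamma(j)U(s)\sim\wh\nu(-1/s)$. This is the last claim of the theorem.

\textit{Step 2.} Apply Proposition~\ref{prop:inv} to $w=\psi$ and $f=V\psi$. For $0\le\eps\le\la/2$, put $D_\eps:=\wh f(\la-\eps)$. Then $D_0=D$, and $D_\eps<\infty$ for $\eps>0$ by Theorem~\ref{thm:speed}. We claim that
\begin{equation}\label{upper}
\varphi(s)\le C(1+D_\eps)\,U_1(s)\,e^{\eps s_+},\qquad s\in\R,
\end{equation}
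with $C$ independent of $\eps$.

We have $\wh F(-\eps)\le CD_\eps$. For $s\ge0$, by \eqref{slow},
\[
(U*F)(s)\le CU(s)\int_{-\infty}^0(1+|t|)F(t)\,dt+U(s)e^{\eps s}\wh F(-\eps).
\]
So the non-decreasing function $Q*\varphi=U*F$ satisfies the bound \eqref{upper}.

To pass to $\varphi$, write $p=p_1+p_2$ with $p_1,p_2\ge0$, where $p_1$ is bounded and supported in some $[-N,N]$, while $\wh p_2(0)<1$ and $\wh p_2(-\la)<1$. Since $Q(0-)=1$ and $Q*\varphi$ is non-decreasing,
\[
(p_1*\varphi)(s)\le C(Q*\varphi)(s+N).
\]
Now iterate the inequality $\varphi\le p_1*\varphi+p_2*\varphi$. The remainder $p_2^{*n}*\varphi$ is at most $\|\psi\|\wh p_2(-\la)^ne^{\la s}$, so
\[
\varphi(s)\le C(k*Q*\varphi)(s+N),\qquad k:=\sum_{n\ge0}p_2^{*n}.
\]
Both $\wh k(0)$ and $\wh k(-\la)$ are finite, so \eqref{upper} follows from \eqref{slow}.

\textit{Step 3.} Put $v:=\varphi/U_1$. If $v$ is bounded, then $D<\infty$ by \eqref{slow} and \eqref{flux}. Conversely, let $D<\infty$. Then $v$ is bounded by \eqref{upper}. For $g=Q$ and for $g=p$, \eqref{slow} and dominated convergence give
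\[
g*v-(g*\varphi)/U_1\to0,\qquad s\to\infty.
\]
Hence $Q*v\to l\,\wh Q(0)$ by \eqref{flux}, where $l:=D/\bigl(\wh Q(0)(m+c\la)\bigr)$.

Wiener's Tauberian theorem \cite[Chapter II]{Kor} states the following: if $v\in L^\infty$, the Fourier transform of $Q\in L^1$ has no real zeros, and $Q*v\to l\int Q$ at $+\infty$, then $g*v\to l\int g$ at $+\infty$ for every $g\in L^1$. Consequently $(p*\varphi)/U_1\to l$. Next,
\[
\frac{F(s)}{U_1(s)}=\int_\R(Vv)(s-y)\frac{U_1(s-y)}{U_1(s)}e^{\la y}R(dy)\to0,
\]
because $V(+\infty)=0$. By \eqref{inv}, $v\to l$, which is \eqref{asymp}.

\textit{Step 4.} It remains to show that $D<\infty$ is equivalent to \eqref{test}. If $D<\infty$, then \eqref{asymp} yields $\int_0^\infty VU\,ds<\infty$. Conversely, let this integral be finite. By \eqref{upper},
\[
D_\eps\le C(s_0)+C(1+D_\eps)\int_{s_0}^\infty VU\,ds,\qquad s_0>0,\quad0<\eps\le\la/2.
\]
For a large $s_0$, this bounds $D_\eps$ uniformly in $\eps$, so $D<\infty$. Finally,
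\[
\int_0^\infty VU\,ds=\int_\R I(y)\,b(dy),\qquad I(y):=\int_0^\infty\psi(s-y)U(s)\,ds.
\]
Since $\wh\psi(\la/2)<\infty$, subadditivity gives $I(y)\le C(1+y_+)U_1(y)$. For $y>0$, it also gives
\[
I(y)\ge\inf_{s\le0}\psi(s)\int_0^yU\,ds\ge\tfrac14\inf_{s\le0}\psi(s)\;yU(y).
\]
The infimum is positive by Theorem~\ref{thm:speed}. Thus $D<\infty$ iff $\kn\int_0^\infty yU(y)a^-(y)\,dy<\infty$, and by \eqref{Uorder} this is \eqref{test}.\qed

\subsection{Proof of Theorem~\ref{thm:uniq}}

Let $H(r):=r-1-\log r\ge0$. The constant $3$ comes from the following inequality.

\begin{lemma}\label{lem:three}
Let $r,\tilde r>0$, $t\ge0$ and $t\max\{1,r\}\le3$. Then
\[
H(\tilde r/r)+t\bigl(H(r)+(r-1)(\tilde r-1)\bigr)\ge0.
\]
\end{lemma}
\begin{proof}
The expression is affine in $t$, so we may assume that $t\max\{1,r\}=3$. Put $x=\tilde r/r$ and $k=1+tr(r-1)\ge\frac14$. The expression equals
\[
kx-1-\log x-t\log r\ge\log k-t\log r.
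\]
If $r\le1$, then $t=3$ and $k-r^3=(1-r)^3\ge0$. If $r\ge1$, the right-hand side is $\log(3r-2)-\frac3r\log r$. It vanishes at $r=1$. Since $1-\log r\le1/r$, its derivative is at least $\frac3{3r-2}-\frac3{r^3}\ge0$.
\end{proof}

Let $\psi_1,\psi_2\le M$ be profiles with the speed $c$. Let $b=b_0+b_1$, where $b_0\ge0$, $\wh b_0(\la/2)<\infty$ and $0\le b_1\le3A/M$. Then $\wh b(\la/2)<\infty$, so \eqref{test} holds, as $U$ grows at most linearly. A shift of a profile by $\tau$ multiplies $D$ by $e^{\la\tau}$. By Theorem~\ref{thm:asymp}, we may therefore shift $\psi_1$ so that
\[
r:=\psi_1/\psi_2\to1,\qquad s\to\infty.
\]
By Theorem~\ref{thm:speed}, both $r$ and $1/r$ are bounded on $\R$. Let $w:=\psi_1-\psi_2$ and $W(s):=e^{\la s/2}w(s)$. By \eqref{asymp}, $W\in L^1\cap L^2$. So the first integral below converges absolutely, and by the Plancherel theorem
\begin{equation}\label{B}
B:=\int_\R w\,(b_0*w)\,e^{\la s}ds=\frac1{2\pi}\int_\R\Re\wh b_0\Bigl(\frac\la2+i\omega\Bigr)\,|\wh W(i\omega)|^2d\omega.
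\end{equation}

\begin{proposition}\label{prop:entropy}
In this setting, $B\ge0$ implies $\psi_1=\psi_2$.
\end{proposition}
\begin{proof}
Consider the bounded function $E:=\psi_2H(r)\ge0$. Write $V_i=b*\psi_i$, and let a tilde mean evaluation at $s-y$. The equations for $\psi_2$ and for $\psi_1=r\psi_2$ give
\begin{gather*}
c\psi_2r'+\int_\R A(y)\tilde\psi_2(\tilde r-r)\,dy=\psi_1\,(b*w),\\
L_cE=V_2E+cH'(r)\psi_2r'+\int_\R A(y)\tilde\psi_2\bigl(H(\tilde r)-H(r)\bigr)dy;
\end{gather*}
for $c=0$ the terms with $r'$ are absent. We have $H'(r)\psi_1=w$ and
\[
H(\tilde r)-H(r)-H'(r)(\tilde r-r)=H(\tilde r/r).
\]
Eliminating $r'$, we obtain
\begin{equation}\label{entropy}
f:=L_cE=(b*\psi_2)E+w\,(b*w)+\int_\R A(y)\tilde\psi_2H(\tilde r/r)\,dy.
\end{equation}
The terms of \eqref{entropy} which contain $A$ or $b_1$ add up to
\[
\int_{\{A>0\}}A(y)\tilde\psi_2\Bigl[H(\tilde r/r)+t\bigl(H(r)+(r-1)(\tilde r-1)\bigr)\Bigr]dy,\qquad t=\frac{\psi_2(s)b_1(y)}{A(y)}.
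\]
Here $t\le3$ and $tr\le3$, because $\psi_1,\psi_2\le M$. So Lemma~\ref{lem:three} yields
\[
f\ge(b_0*\psi_2)E+w\,(b_0*w).
\]
In particular, $\wh{f_-}(\la)<\infty$. Since $r\to1$, we have $e^{\la s}E(s)=o(U(s))$. Then \eqref{slow} and \eqref{flux}, applied to $E$, give
\[
0=\wh f(\la)\ge\int_\R(b_0*\psi_2)E\,e^{\la s}ds+B.
\]
If $b_0\ne0$, then $b_0*\psi_2>0$, and $E=0$. If $b_0=0$, then $f\ge0$, hence $f=0$, and $E=0$ by the second identity in \eqref{inv}. In both cases $r\equiv1$.
\end{proof}

We can now prove the three statements of the theorem.

\textit{Statement} 1) follows from \eqref{B} and Proposition~\ref{prop:entropy}. For \eqref{three}, take $M=\theta$, $b_0=\kl\delta_0$ and $b_1=\kn a^-$.

\textit{Statement} 2). The difference $w=\psi_1-\psi_2$ of any two bounded solutions of \eqref{tw} satisfies
\begin{equation}\label{diff}
L_cw=V_1w+\psi_2\,(b*w).
\end{equation}
Let \eqref{A2} hold, $\psi_1\ge0$, $0\le\psi_2\le\theta$, and $w\le0$ near $+\infty$. We claim that $w\le0$ on $\R$. On the set $\{w>0\}$, \eqref{diff} gives
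\[
L_cw_+=L_cw+A*w_-\ge J_\theta*w_-\ge0.
\]
Almost everywhere on its complement, $L_cw_+=A*w_+\ge0$. By Proposition~\ref{prop:inv}, the function $Q*(e^{\la\cdot}w_+)\ge0$ is non-decreasing. It vanishes near $+\infty$, because $Q$ is supported in $(-\infty,0]$. So it vanishes identically, and the claim follows.

A profile $\psi$ exists by Theorem~\ref{thm:speed}. For any profile, the claim applied to the pair $(\psi,\theta)$ gives $\psi\le\theta$. Thus uniqueness follows from statement 1). For $\tau>0$, \eqref{asymp} and \eqref{slow} yield $\psi(s+\tau)/\psi(s)\to e^{-\la\tau}<1$. The claim applied to $(\psi(\cdot+\tau),\psi)$ shows that $\psi$ is non-increasing. Its limit at $-\infty$ is a positive constant solution of \eqref{tw}, hence equals $\theta$.

\textit{Statement} 3). Take $b_0=b$ and $b_1=0$, and recall that $\la\to0$ as $c\to\infty$. By \eqref{diff} and Young's inequality,
\[
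c\,\bigl\|W'-\tfrac\la2W\bigr\|_{L^2}\le\bigl(\wh A(\la/2)+m+M\kam+M\wh b(\la/2)\bigr)\|W\|_{L^2}\le C\|W\|_{L^2},
\]
with $C$ independent of large $c$. Therefore
\[
\int_\R\omega^2|\wh W(i\omega)|^2d\omega\le\frac{C^2}{c^2}\int_\R|\wh W(i\omega)|^2d\omega.
\]
The function $\wh b$ is continuous on $\{0\le\Re z\le\mu\}$, and $\wh b(0)=\kam$. So there is $\omega_0>0$ such that, for large $c$, $\Re\wh b(\la/2+i\omega)$ is at least $\kam/2$ for $|\omega|\le\omega_0$, and at least $-2\kam$ everywhere. Hence
\[
\Re\wh b(\la/2+i\omega)\ge\tfrac12\kam\bigl(1-5\omega^2/\omega_0^2\bigr),\qquad\omega\in\R.
\]
By \eqref{B}, $B\ge0$ once $c\ge\sqrt5\,C/\omega_0$, and Proposition~\ref{prop:entropy} applies. Under \eqref{A3}, Theorem~\ref{thm:speed} provides both a profile and a bound $M$ common to all profiles.\qed

\section{Non-uniqueness of monotone profiles}\label{sec:4}

In this section we prove Theorem~\ref{thm:non}. We take $c=1$ and $\theta=1$, so that $b$ has mass $\beta$. For $\psi=e^{-\phi}$,
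\begin{equation}\label{log}
L_1\psi-\psi\,(b*\psi)=\psi\,(\mathcal N\phi-\phi'),
\end{equation}
where
\[
(\mathcal N\phi)(s):=\int_\R A(y)\bigl(e^{\phi(s)-\phi(s-y)}-1\bigr)dy+\bigl(b*(1-e^{-\phi})\bigr)(s).
\]
The function $e^{\mu s}$ solves the linearization of $\phi'=\mathcal N\phi$ at $\phi=0$ iff
\[
\chi(\mu):=\mu+\int_\R A(y)(e^{-\mu y}-1)\,dy-\wh b(-\mu)=0.
\]
We will arrange that $\chi(1)=0$, and that $\chi$ has many non-real zeros slightly to the right of the line $\Re\mu=1$. The corresponding oscillations are negligible against $e^s$ as $s\to-\infty$, so they can be added without destroying monotonicity.

\smallskip
\textit{Step 1: the kernels.} Let $\eta\in(0,\frac18)$ be a small absolute constant, to be specified in Step~4. For $\ell\ge1$, put $A_1:=\eta e^{-\ell}\1_{[-\ell,0]}$, $\mu_0:=1+i\pi/\ell$, and
\[
\Phi(\mu):=\mu+\eta e^{-\ell}\Bigl(\frac{e^{\mu\ell}-1}\mu-\ell\Bigr),\qquad k(\mu):=\frac{1-e^{-\mu}}\mu,\qquad\Xi:=\frac{\Phi(1)k(\mu_0)}{\Phi(\mu_0)k(1)}.
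\]
Note that $1\le\Phi(1)\le1+\eta$ and $\int A_1\le\eta/e$. As $\ell\to\infty$, we have $\Phi(1)\to1+\eta$ and $\Phi(\mu_0)\to1-\eta$. We fix $\ell$ so large that $\Phi(\mu_0)\ne0$ and $|\Xi|>1$, and set $\sigma:=1+1/\ell\le2$.

Let $Y\in2\ell\N$ be large, let $\kl\in[0,1/Y]$ be arbitrary, and let $\tau\in[0,Y^{-2}]$. Define
\[
A:=A_1+A_2,\qquad A_2:=2e^{3Y}\1_{(0,e^{-2Y}]}+\tau\1_{(0,Y+1]},\qquad a^-:=\1_{[Y,Y+1]}.
\]
For large $Y$,
\begin{equation}\label{A2small}
\int_0^\infty\min\{y,1\}A_2(y)\,dy\le2/Y.
\end{equation}
Hence, uniformly in $\tau$ and in $\mu$ from bounded subsets of $\{\Re\mu\ge0\}$,
\begin{equation}\label{chi}
\chi(\mu)=\Phi(\mu)-\kn e^{-\mu Y}k(\mu)+O(1/Y).
\end{equation}
We define $\kn$ by the condition $\chi(1)=0$. It is continuous in $\tau$, and $\kn e^{-Y}\to\Phi(1)/k(1)\in(1,2)$ as $Y\to\infty$. So, for large $Y$,
\[
e^Y\le\kn\le\beta:=\kl+\kn<2e^Y.
\]
Set $\kap:=\int A>2e^Y$, $a^+:=A/\kap$ and $m:=\kap-\beta>0$. Then \eqref{A1} holds and $\theta=1$.

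\smallskip
\textit{Step 2: the minimal speed.} By \eqref{cstar}, $c_*$ is the infimum over $z>0$ of
\[
G(z)=\frac1z\Bigl(\beta+\int_\R A(y)(e^{zy}-1)\,dy\Bigr)\ge\frac{\beta-1}z+\frac z2\int_0^\infty y^2A_2(y)\,dy.
\]
For a fixed $Y$, this bound tends to $\infty$ as $z\to0$ and as $z\to\infty$, uniformly in $\tau$. So $c_*$ is continuous in $\tau$. For $\tau=0$,
\[
c_*\le G(4e^Y)\le\tfrac12\exp(4e^{-Y})<1.
\]
For $\tau=Y^{-2}$, we have $\int y^2A_2\ge1$, so $c_*\ge\sqrt{2(\beta-1)}>1$. We choose $\tau=\tau(Y)>0$ such that $c_*=1$. Then $A$ is separated from zero on $[-\ell,Y+1]$, and statement 1) of the theorem holds.

\smallskip
\textit{Step 3: the zeros of $\chi$.} Since $Y\in2\ell\N$, we have $e^{-\mu_0Y}=e^{-Y}$. By \eqref{chi},
\[
\chi(\mu_0+z/Y)\to\Phi(\mu_0)(1-\Xi e^{-z}),\qquad Y\to\infty,
\]
locally uniformly in $z\in\mathbb C$. The limit has infinitely many zeros on the line $\Re z=\log|\Xi|>0$. By the Hurwitz theorem, for large $Y$ the function $\chi$ has distinct zeros $\mu_1,\dots,\mu_n$ with
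\[
1<\Re\mu_j<\sigma,\qquad\Im\mu_j>0.
\]
For $\zeta\in\mathbb C^n$ with $\sum_j|\zeta_j|\le\frac14$, define
\[
\phi_\zeta(s):=e^s+\Re\sum_{j=1}^n\frac{\zeta_j}{\mu_j}e^{\mu_js}.
\]
This function solves the linearized equation
\begin{equation}\label{lin}
\phi_\zeta'(s)=\int_\R A(y)\bigl(\phi_\zeta(s)-\phi_\zeta(s-y)\bigr)dy+(b*\phi_\zeta)(s).
\end{equation}
Moreover, $|\phi_\zeta(s)|\le2e^{\sigma s_+}$ on $\R$, and $|\phi_\zeta'(s)-e^s|\le\frac14e^s$ for $s\le0$.

\smallskip
\textit{Step 4: a truncated problem.} Fix $\Lambda\ge2$. Let $\mathcal C$ be the set of continuous functions $v:\R\to[0,\Lambda]$ such that
\begin{equation}\label{C}
|v(s)-\phi_\zeta'(s)|\le\tfrac14e^{\sigma s},\qquad s\le0.
\end{equation}
It is non-empty, convex and closed under locally uniform convergence. For $v\in\mathcal C$, put
\[
\phi(s):=\int_{-\infty}^sv(t)\,dt,\qquad Tv:=\min\{\Lambda,\mathcal N\phi\}.
\]
On $(-\infty,0]$, both $v$ and $\phi$ lie between $\frac12e^s$ and $\frac32e^s$, and $|\phi-\phi_\zeta|\le\frac14e^{\sigma s}$. We show that $T\mathcal C\subset\mathcal C$; in this step $C$ denotes absolute constants.

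Let $s\le0$, $\Delta:=\phi(s)-\phi(s-y)$ and $\Delta_\zeta:=\phi_\zeta(s)-\phi_\zeta(s-y)$. For $y>0$, we have $0\le\Delta\le\frac32e^s\min\{y,1\}$ and $|\Delta-\Delta_\zeta|\le\frac14e^{\sigma s}\min\{y,1\}$. As $\sigma\le2$, this gives
\[
|e^\Delta-1-\Delta_\zeta|\le C\min\{y,1\}e^{\sigma s},\qquad y>0.
\]
Next,
\[
|e^\Delta-1-\Delta_\zeta|\le Ce^{\sigma(s-y)},\qquad y\le0.
\]
Indeed, if $s-y\le0$, then $|\Delta|\le\frac32e^{s-y}$ and $|\Delta-\Delta_\zeta|\le\frac14e^{\sigma(s-y)}$. If $s-y>0$, then $|e^\Delta-1|\le1$, because $\Delta\le0$, and $|\Delta_\zeta|\le4e^{\sigma(s-y)}$. Finally,
\[
|1-e^{-\phi(t)}-\phi_\zeta(t)|\le Ce^{\sigma t},\qquad t\le0.
\]
We have $\wh A_1(-\sigma)\le e\eta$ and $\wh b(-\sigma)\le1/Y+2e^{-Y/\ell}$, and $b$ is supported in $[0,\infty)$. Combining these estimates with \eqref{A2small} and \eqref{lin}, we obtain
\[
|(\mathcal N\phi)(s)-\phi_\zeta'(s)|\le C\bigl(\eta+Y^{-1}+e^{-Y/\ell}\bigr)e^{\sigma s},\qquad s\le0.
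\]
The constant $\eta$ is chosen so that $C\eta\le\frac18$. Then, for large $Y$, the function $\mathcal N\phi$ satisfies \eqref{C}. In particular, $0<\mathcal N\phi<\Lambda$ on $(-\infty,0]$. We now fix such a $Y$; it does not depend on $\zeta$ or $\Lambda$.

For $s\ge0$, we use that $\phi$ is non-decreasing. The contribution of $A_2$ is nonnegative, and
\begin{equation}\label{low}
(\mathcal N\phi)(s)\ge\kn\bigl(1-e^{-\phi(-Y-1)}\bigr)-\int_\R A_1\,dy\ge\frac1{4e}-\frac\eta e\ge\frac1{8e}.
\end{equation}
Thus $T\mathcal C\subset\mathcal C$.

The kernels have compact supports and $0\le\phi'\le\Lambda$. Hence $T$ is continuous for locally uniform convergence, and its image is uniformly Lipschitz. By the Schauder--Tychonoff theorem, $T$ has a fixed point $v$. By \eqref{C} and \eqref{low}, the function $\psi=e^{-\phi}$ decreases strictly from $1$ to $0$.

\smallskip
\textit{Step 5: removal of the truncation.} We have $\phi'\le\mathcal N\phi$, so \eqref{log} shows that the bounded function $L_1\psi$ is nonnegative. Since $c=c_*$, Proposition~\ref{prop:inv} applies with $\la=\la_{c_*}$, and $Q*\varphi$ is non-decreasing for $\varphi=e^{\la\cdot}\psi$. As $\psi$ decreases,
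\[
e^{\la(s-2)}\psi(s-1)\int_{-1}^0Q\,dy\le(Q*\varphi)(s-2)\le(Q*\varphi)(s)\le\wh Q(-\la)e^{\la s}\psi(s).
\]
So $\psi(s-1)\le C_1\psi(s)$ on $\R$, where $C_1$ does not depend on $\Lambda$. Therefore $\mathcal N\phi\le\kap C_1^{Y+2}+\beta$. Taking $\Lambda$ larger than this number, we get $\phi'=\mathcal N\phi$. By \eqref{log}, $\psi=:\psi_\zeta$ is a monotone profile with the speed $c_*$.

\smallskip
\textit{Step 6: the profiles are different.} Suppose that $\psi_\zeta(\cdot+t)=\psi_{\zeta'}$. By \eqref{C}, both $-\log\psi_\zeta(s)$ and $-\log\psi_{\zeta'}(s)$ are equivalent to $e^s$ as $s\to-\infty$, so $t=0$. Then \eqref{C} gives
\[
\Re\sum_{j=1}^n(\zeta_j-\zeta_j')e^{\mu_js}=O(e^{\sigma s}),\qquad s\to-\infty.
\]
The $2n$ exponents $\mu_j,\bar\mu_j$ are distinct, and their real parts are less than $\sigma$. Hence $\zeta=\zeta'$, and Theorem~\ref{thm:non} is proved.\qed

\end{document}
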